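# Sharp Counterfactuals in Large School Choice Markets: Convexity, Linear Programs and Optimal Admission Rules

Claude

*Autonomous unpublished manuscript*

**Abstract**

Evaluating a reform of a school choice system means finding the stable matchings it could produce when preferences are only partly revealed. Existing methods rely on parametric utility or on integer programming. We show that when every program is small relative to the market, the sharp identified set under approximate stability is nearly convex. One linear program, of size linear in the number of programs, approximates it with vanishing error and with no functional form for preferences. The result holds under stability alone, with program-specific weights on several test scores. It also holds in single-score markets under the exogeneity assumption used in empirical work. The dual program yields max-min optimal admission rules. We also locate a limit: once rank-ordered lists are used, sharp bounds are NP-hard to approximate.

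**Keywords:** Matching, School choice, Partial identification, Random utility, Linear program, Policy design.

**JEL Classification:** C14, C61, C78, D47.

## 1 Introduction

A ministry that changes admission weights or capacities wants to know who will enroll where. Under deferred acceptance (DA) the usual prediction is a stable matching. That matching depends on preferences which the data reveal only in part.

Two approaches are available. Fack, Grenet and He (2019) assume that the observed matching is stable, that scores are exogenous given covariates, and that utility is parametric. Li and Mourifié (2025) drop the last two assumptions. They infer a partial order for each student from her assignment and her rank-ordered list (ROL), and obtain sharp bounds from an integer program. That program has no running-time guarantee, and their application to 962 Chilean programs uses a 10% subsample.

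Li and Mourifié leave two questions open. Can the linear programming (LP) description of Baïou and Balinski (2000) be extended to partially identified preferences? Which admission weights are optimal? Their comparison with Fack, Grenet and He suggests a third: what do stability and exogeneity imply without a functional form? With $J$ programs, this asks for a distribution over $(J+1)!$ preference orders together with $J$ equilibrium cutoffs.

We answer these questions for large markets under stability. The main idea is that a large number of programs makes the problem convex.

Our first contribution is an exact representation of the identified set (Proposition 1). A preference order becomes a path in a network whose nodes do not depend on $J$. Every restriction from the data or from market clearing then concerns a single program.

Our second and main contribution is an asymptotically sharp LP. Let $\bar q$ be the largest program's share of the market. With binned scores, the LP approximates the sharp set with error $O(\bar q)$ (Theorem 1). With exactly observed scores and a mild regularity condition on the data, Theorem 2 gives the following errors.

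- The error is $O(\bar q^{1/(d+1)})$ under stability alone, when programs weight $d$ test scores in their own ways, as in Chile.
- The error is $O(\bar q^{1/5})$ under stability and exogeneity, when programs share one score.

To our knowledge, this is the first polynomial-time method that is asymptotically sharp for either model with a growing number of programs.

Our third contribution is to policy design. A max-min optimal policy can be decentralized: there are prices at which each program picks its own admission rule. For a fixed number of student types, it can be found in polynomial time (Theorem 3).

Our last contribution is negative. Under the undominated-strategy assumption of Li and Mourifié, sharp bounds are NP-hard to approximate, even with one score, tiny programs and lists of three (Theorem 4). Unless P = NP, no analogue of Theorem 1 exists for ROL data.

One qualification applies throughout. The two-sided guarantees allow a share $\eta>0$ of the market to depart from stability, where $\eta$ is arbitrary but fixed. At $\eta=0$ the LP bounds remain valid, and they are nearly attained by scenarios with vanishing departures.

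Section 2 describes the environment and Section 3 the network. Section 4 establishes sharpness and discusses related methods. Section 5 treats optimal rules and Section 6 treats ROLs. Section 7 concludes, and all proofs are in the appendices.

#### Notation and preliminaries

The programs are $\mathcal J=\{1,\dots,J\}$, and $\mathcal J_0$ adds the outside option $0$. Given scores $S$ and cutoffs $c$, program $j$ is *feasible* if $S_j\ge c_j$. Option $0$ has cutoff $0$ and is always feasible. We write $\mathrm{ch}(\succ;S,c)$ for the best feasible option under a total order $\succ$ on $\mathcal J_0$.

Distances in $\mathbb R^k$ use the maximum norm, and $d_H$ is the Hausdorff distance. For a nonnegative array $y$, $|y|$ is the sum of its entries. TV denotes total variation distance.

## 2 Analytical framework and matching environment

There is a unit mass of students, as in Azevedo and Leshno (2016). Each student belongs to one of $G$ *cells* $X$. She has a *level* $Z\in\{1,\dots,L\}$ in the observed market and a level $\tilde Z\in\{1,\dots,L\}$ in the counterfactual. The researcher knows the following.

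- The law $P(x,\ell,j)$ of $(X,Z,\mu)$, where $\mu$ is the observed assignment, and the observed cutoffs $c$. We put $w(x,\ell)=\sum_jP(x,\ell,j)$.
- The law $\tilde w(x,\ell)$ of $(X,\tilde Z)$, which has the same cell marginal, and the counterfactual capacities $\tilde q_j>0$. We put $\tilde q_0=1$ and $\bar q=\max_{j\in\mathcal J}\tilde q_j$.
- Nonempty open intervals $I_j(x,\ell),\tilde I_j(x,\ell)\subseteq(0,1)$ that contain the observed and counterfactual scores at program $j$ of students in cell $x$ at level $\ell$.

Scores are thus binned for now. Section 4.2 removes the binning.

**Assumption 1 (Exogeneity within cells).** In both markets, the law of $\succ$ given the cell $x$ and the level is a distribution $\nu_x$ that depends only on $x$.

The researcher decides how strong this assumption is. If $L=1$ it is empty, and a cell may be a demographic group crossed with a box of test scores. This is the stability model of Li and Mourifié. If cells are covariates and levels are score bins, it is the model of Fack, Grenet and He without parametric utility.

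Levels are *nested* if $\sup I_j(x,\ell)\le\inf I_j(x,\ell+1)$ for all $j$, $x$ and $\ell<L$, and likewise for $\tilde I_j$. This holds when $L=1$ and when levels are bins of a common score.

**Definition 1 (Scenario).** A *scenario* consists of distributions $(\nu_x)$, counterfactual cutoffs $b\in[0,1]^J$, and two populations:

(i) an observed population $(X,Z,S,\succ,\mu)$, in which $(X,Z,\mu)$ has law $P$;

(ii) a counterfactual population $(X,\tilde Z,\tilde S,\succ,\tilde\mu)$, in which $(X,\tilde Z)$ has law $\tilde w$, each $\tilde\mu$ is either $\mathrm{ch}(\succ;\tilde S,b)$ or $\varnothing$ ("left out"), and $\mathbb P(\tilde\mu=j)\le\tilde q_j$.

In both populations, scores lie in the given intervals and Assumption 1 holds. The *defect* of the scenario is

$$\mathbb P\big(\mu\ne\mathrm{ch}(\succ;S,c)\big)+\mathbb P(\tilde\mu=\varnothing)+\sum_{j:\,b_j>0}\big(\tilde q_j-\mathbb P(\tilde\mu=j)\big).\tag{1}$$

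The defect counts observed mistakes, students left out, and empty seats at programs with positive cutoffs. Zero defect is the cutoff characterization of stability in both markets. A positive tolerance is natural, because stability is justified only asymptotically (Fack, Grenet and He, 2019; Artemov, Che and He, 2023).

The *outcome* of a scenario is $\theta=\mathbb E[\gamma(X,\tilde\mu)]$, where $\gamma(x,j)\in[-1,1]^k$ is known and $\gamma(x,\varnothing)=0$. After rescaling, the gender gap in STEM enrollment is an example with $k=1$.

**Definition 2 (Identified set).** $\Theta(\eta)$ is the set of outcomes of scenarios with defect at most $\eta$.

**Assumption 2 (Correct specification).** Some observed population as in Definition 1 has $\mu=\mathrm{ch}(\succ;S,c)$ almost surely.

We maintain Assumption 2. It implies $\Theta(0)\ne\emptyset$ for every policy (Appendix A.1).

## 3 Revealed preferences as paths

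### 3.1 The network

Fix a cell. Program $j$ is *sure* at observed level $\ell$ if $\inf I_j(x,\ell)\ge c_j$, and *possible* there if $\sup I_j(x,\ell)>c_j$. At counterfactual levels we use $\tilde I_j$ and the counterfactual cutoff. Option $0$ is always sure and possible.

A sure program is possible. With nested levels, a program that is possible at $\ell$ is sure at $\ell+1$.

Only finitely many counterfactual cutoffs need to be distinguished. Let $C_j$ contain $0$, $1$, the endpoints of the intervals $\tilde I_j(x,\ell)$, and one point from each gap between consecutive such numbers. Then $C_j$ has at most $4GL+3$ elements. Put $C_0=\{0\}$.

Now read a preference order from the top, recording the levels at which the choice has not yet been made. A *node* is a triple $(x,U,V)$, where $U$ and $V$ are the sets of unserved observed and counterfactual levels. The *source* of a cell has all levels unserved, and its *sink* has none.

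An *arc* goes from $(x,U,V)$ to a different node $(x,U',V')$ with $U'\subseteq U$ and $V'\subseteq V$. It *serves* the levels in $U\setminus U'$ and $V\setminus V'$, and it *leaves* those in $U'$ and $V'$.

**Definition 3 (Admissible arc).** An arc is admissible for $(j,b)$ if program $j$, with counterfactual cutoff $b\in C_j$, is possible at every level that the arc serves and is sure at no level that it leaves.

With nested levels we keep only nodes in which $U$ and $V$ are initial segments, and we identify these sets with their sizes. The number of nodes is $R=G(L+1)^2$ in the nested case and $R=G\,4^L$ otherwise. It does not depend on $J$.

**Example 1.** Take one cell and two nested levels. In the observed market, program 1 is feasible only at the high level and program 2 at both. The counterfactual reverses their roles. The order $1\succ2\succ0$ gives the path
$$(2,2)\xrightarrow{\ 1\ }(1,0)\xrightarrow{\ 2\ }(0,0).$$
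The orders $2\succ1\succ0$ and $2\succ0\succ1$ give
$$(2,2)\xrightarrow{\ 2\ }(0,1)\xrightarrow{\ 1\ }(0,0)\qquad\text{and}\qquad(2,2)\xrightarrow{\ 2\ }(0,1)\xrightarrow{\ 0\ }(0,0).$$
The last two paths agree on observed choices and differ in the counterfactual. This is the source of partial identification. ∎

### 3.2 An exact characterization

For each $j\in\mathcal J_0$ and $b\in C_j$, the *block* $(j,b)$ has the following nonnegative variables:

- a weight $\lambda_{jb}$, indicating that $j$ has cutoff $b$;
- a flow $f_{jb}(a)$ on each admissible arc $a$;
- a mass $z_{jb}(x,\ell)$ of observed assignments that the block *explains*;
- a mass $y_{jb}(x,\ell)$ of counterfactual enrollment.

Let $f_{jb}[x,\ell]$ be the block's total flow on arcs of cell $x$ that serve observed level $\ell$. Define $\tilde f_{jb}[x,\ell]$ in the same way for counterfactual levels. Put
$$\Delta_{jb}=\mathbb 1\{b>0\}\big(\lambda_{jb}\tilde q_j-|y_{jb}|\big)-|z_{jb}|-|y_{jb}|,\qquad \theta_{jb}=\sum_{x,\ell}\gamma(x,j)\,y_{jb}(x,\ell).$$
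Consider the linear system

$$\sum_{b}\lambda_{jb}=1\quad\text{for every }j,\tag{2}$$

$$\sum_{j,b}f_{jb}\ \text{ is a unit flow from source to sink in every cell},\tag{3}$$

$$z_{jb}(x,\ell)\le w(x,\ell)\,f_{jb}[x,\ell],\qquad z_{jb}(x,\ell)\le\lambda_{jb}\,P(x,\ell,j),\tag{4}$$

$$y_{jb}(x,\ell)\le\tilde w(x,\ell)\,\tilde f_{jb}[x,\ell],\qquad |y_{jb}|\le\lambda_{jb}\,\tilde q_j,\tag{5}$$

$$2+\sum_{j,b}\Delta_{jb}\le\eta.\tag{6}$$

The left side of (6) is the counterpart of the defect (1). The outcome of a solution is $\sum_{j,b}\theta_{jb}$.

**Proposition 1.** *A vector belongs to $\Theta(\eta)$ if and only if it is the outcome of a solution of (2)–(6) with every $\lambda_{jb}\in\{0,1\}$.*

## 4 (Set) identification of counterfactuals by linear programming

### 4.1 Sharpness of the linear program

Let $\Theta^\dagger(\eta)$ be the set of outcomes of all solutions of (2)–(6), integral or not. It is a polytope, and bounds in any direction are values of an LP.

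With nested levels, at most four arcs admissible for a given block start at any node, so the LP has $O(JG^2L^3)$ variables. Without nesting it has $JG^2\,2^{O(L)}$ variables.

**Theorem 1.** *Let $\rho=(R+k)\,\bar q$. For every $\eta\ge0$:*

*(i) $\Theta(\eta)\subseteq\Theta^\dagger(\eta)$.*

*(ii) Every point of $\Theta^\dagger(\eta)$ is within $\rho$ of a point of $\Theta(\eta+2\rho)$.*

*(iii) If $\eta>0$, then $d_H\big(\Theta(\eta),\Theta^\dagger(\eta)\big)\le\rho+4\rho/\eta$.*

The theorem places no restriction on preferences within a cell. The priorities, capacities and observed enrollments may differ across all programs.

The reason is that only (3) and (6) connect different programs, and the number of these constraints does not grow with $J$. At a suitable solution, all but $R+k$ programs therefore have a single cutoff. Closing the exceptional programs in the counterfactual costs little and does not disturb the fit to the data.

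**Example 1 (continued).** The node $(0,1)$ does not record which program led to it. Any program with the same feasibility pattern as program 2 could have supplied the flow. This interchangeability lets many programs with definite cutoffs mimic programs with random cutoffs. ∎

**Remark 1.** Part (i) also applies to finite markets, so the LP bounds are valid for the problem of Li and Mourifié under stability. The proof of part (ii) constructs the scenario, which gives a computable check of sharpness in any application.

### 4.2 Exactly observed scores

Binning discards information. We now show that the loss vanishes in two settings. In each, $\Theta^*(\eta)$ is defined as in Section 2, except that a scenario must reproduce the true scores and their joint law with the observed assignment. Assumption 2 is understood in the same way.

**Setting A (Several scores, stability alone).** A student has a group $g\in\{1,\dots,G_0\}$ and a test-score vector $T\in[0,1]^d$ with a density. Every observed or counterfactual priority score is an affine function of $T$ with values in $[0,1]$. The function may depend on the program and the group, and its slopes are nonnegative with sum in $[1/2,1]$. After rescaling, this covers program-specific reweighting and group bonuses.

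The same students appear in both markets, their preferences may depend on $(g,T)$ in any way, and $\gamma$ depends only on the group and the program. Define
$$\tau(\delta)=\sup_{0\le u\le\delta}\mathrm{TV}\big(\mathrm{law}(g,\mu,T),\ \mathrm{law}(g,\mu,T-u\mathbf 1)\big).$$
For the LP, take $L=1$. A cell is a group crossed with a cube of side $\delta$, where $1/\delta$ is an integer. The intervals are the interiors of the score ranges over the cube.

**Setting B (One score, exogeneity).** All programs use one score $S$ in the observed market and one score $\tilde S$ in the counterfactual. Given the cell, each score has a density bounded by $D$ and is independent of preferences. Define
$$\kappa(\delta)=\mathbb P(S<c_\mu+\delta),$$
the share of students who clear the cutoff of their own assignment by less than $\delta$. For the LP, level $\ell$ is the bin $\big((\ell-1)/L,\ \ell/L\big)$ in both markets.

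**Theorem 2.** *In Setting A, let $\varepsilon=2\tau(6\delta)+\rho$. In Setting B, let $\varepsilon=\kappa(m/L)+2D/m+\rho$, for any integer $m\ge1$. In both settings, for every $\eta\ge0$:*

*(i) $\Theta^*(\eta)\subseteq\Theta^\dagger(\eta)$.*

*(ii) Every point of $\Theta^\dagger(\eta)$ is within $\varepsilon$ of a point of $\Theta^*(\eta+3\varepsilon)$.*

*(iii) If $\eta>0$, then $d_H\big(\Theta^*(\eta),\Theta^\dagger(\eta)\big)\le\varepsilon+6\varepsilon/\eta$.*

Both $\tau$ and $\kappa$ are features of the observed population. They restrict nothing that is unobserved. The following rates result.

- If $\tau(\delta)=O(\delta)$, taking $\delta\asymp(G_0\bar q)^{1/(d+1)}$ gives $\varepsilon=O\big((G_0\bar q)^{1/(d+1)}\big)$.
- If $\kappa(\delta)=O(\delta)$, taking $L\asymp(G\bar q)^{-2/5}$ and $m\asymp\sqrt L$ gives $\varepsilon=O\big((G\bar q)^{1/5}\big)$.

When $\bar q\asymp1/J$, both LPs have size polynomial in $J$ and both errors vanish polynomially.

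Theorem 2 does not follow from continuity alone. With many programs, an admissible preference order can place every student just above the counterfactual cutoff of the program she chooses. An arbitrarily small change in scores may then change every assignment. The proof for Setting B uses convexity a second time to deal with such orders.

### 4.3 Comparing to existing approaches

The integer program of Li and Mourifié is exact for arbitrary partial orders. Our LP covers stability, with or without exogeneity, and replaces exactness with an explicit error bound and polynomial running time. Relaxing market clearing slightly to gain tractability follows Budish (2011) and Nguyen and Vohra (2018).

Agarwal and Somaini (2018) and He, Sinha and Sun (2024) give conditions for nonparametric point identification based on excluded variation. We require no such variation. Bertanha et al. (2026) bound the labor market effects of reforms while holding submitted lists fixed, whereas the assignment itself is unknown here.

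Kitamura and Stoye (2019) bound random utility demand at given counterfactual budgets. Representing rankings by paths goes back to Fiorini (2004), and Chang, Saito and Zhu (2026) use a network whose nodes are sets of budgets. Our network adapts that idea. The new difficulty is that the counterfactual menus are determined in equilibrium by $J$ unknown cutoffs.

The block formulation follows Balas (1985). The count of exceptional programs is a Shapley–Folkman argument (Starr, 1969; Aubin and Ekeland, 1976; Udell and Boyd, 2016). What we add is a formulation of the identified set to which that argument applies, and the passage to exact scores.

Optimizing over stable matchings with ties is NP-hard in general (Manlove et al., 2002). Meeks and Rastegari (2020) show that, with few types on both sides, maximum-size matching is tractable when each agent promotes one exceptional partner and hard when two exceptions are allowed. The contrast between our Theorems 1 and 4 is similar in spirit. Here, however, all programs may be distinct, the restrictions come from data, and the positive result is a convexity theorem.

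## 5 Optimal admission rules

Let $k=1$ and $\eta>0$. Each program $j$ has a finite menu of rules $r_j$, such as a grid of weights on high-school grades. A rule determines the intervals $\tilde I_j$ and a capacity $\tilde q_j\le\bar q$. We use the nested network only if all rules are nested.

A *policy* $r$ selects one rule per program, so there are exponentially many policies. The designer maximizes the worst-case outcome $\underline\theta(r)=\inf\Theta_r(\eta)$. Let $\underline\theta^\dagger(r)=\min\Theta^\dagger_r(\eta)$.

For node prices $\pi$ and a number $\beta\ge0$, define
$$\phi_j(\pi,\beta;r_j)=\inf\ \sum_b\Big[\theta_{jb}+\beta\Delta_{jb}-\sum_af_{jb}(a)\big(\pi(\mathrm{tail}\,a)-\pi(\mathrm{head}\,a)\big)\Big].$$
The infimum is over the variables of program $j$ alone, subject to (2), (4) and (5) under rule $r_j$. It may equal $-\infty$.

**Theorem 3.**

*(i) The best worst-case LP value is*
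$$\max_r\underline\theta^\dagger(r)=\max_{\pi,\ \beta\ge0}\Big\{\sum_x\big[\pi(\mathrm{source}_x)-\pi(\mathrm{sink}_x)\big]+\beta(2-\eta)+\sum_{j\in\mathcal J_0}\max_{r_j}\phi_j(\pi,\beta;r_j)\Big\}.$$
*At maximizing prices, any policy $r^*$ in which each program maximizes its own $\phi_j$ attains the left side.*

*(ii) For fixed $G$ and $L$, a policy $r^*$ attaining the left side can be found in time polynomial in the size of the data and the menus.*

*(iii) Every such policy satisfies $\underline\theta(r^*)\ge\max_r\underline\theta(r)-\rho-4\rho/\eta$. In the settings of Theorem 2, the same holds for $\Theta^*$ with loss $\varepsilon+6\varepsilon/\eta$.*

Thus $R+1$ prices summarize every equilibrium interaction that matters for robust design, however many programs there are. The degree of the polynomial in part (ii) grows with $R$. Student effort is held fixed.

## 6 The cost of using rank-ordered lists

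We now turn to a finite market of $N$ students who submit lists. By Propositions 1–3 of Li and Mourifié (2025), stability and undominated strategies allow exactly the following preference orders, which we call *admissible*.

(a) The listed programs are ranked as submitted, and above option $0$.

(b) If the list is shorter than permitted, all unlisted programs are ranked below $0$.

(c) The observed assignment is ranked above every other feasible option.

Replace the first term of (1) by the share of students whose order is not admissible. Let $\overline\theta(\eta)$ be the resulting sharp upper bound on a scalar outcome.

**Theorem 4.** *There is a constant $\alpha>0$ such that, for every fixed $\eta\in[0,\alpha]$, computing $\overline\theta(\eta)$ within additive error $\alpha$ is NP-hard. This holds even when:*

- *lists contain at most three programs, and every program has at most nine seats;*
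- *all programs share one score, and students form five groups with disjoint score ranges;*
- *the policy gives a bonus to one group, and $\theta$ is the enrollment gap between two other groups as a share of $N$.*

*It also holds when students are divisible.*

If the lists are ignored, these markets have $G=5$, $L=1$ and $\bar q\le9/N$. Theorem 1 then gives an error of order $1/(\eta N)$. The hardness therefore comes from the lists. An assignment names one program per student, while a list links named programs to one another, and such links can encode a graph.

## 7 Conclusion

In markets with many small programs, the identified set under approximate stability is nearly convex. Its bounds can be computed by linear programming without parametric utility, and robustly optimal rules can be read from the dual. ROLs sharpen the bounds but make them hard to approximate in the worst case.

Our rates are worst-case guarantees, and they are slow when there are many test scores. We have not implemented the method on data. Two theoretical questions remain: sharpness for exact multidimensional scores under exogeneity, where we have only Theorem 1, and conditions on observed lists that restore tractability.

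## Appendix A. Proofs of results in Sections 2 and 3

### A.1 Existence of a scenario with zero defect

Take the preferences given by Assumption 2. Draw counterfactual scores uniformly from their intervals, or use the true scores in Settings A and B. Scores are atomless, so the demand $d_j(b)=\mathbb P(\mathrm{ch}(\succ;\tilde S,b)=j)$ is continuous in $b$.

By Brouwer's theorem, the projection of $b+d(b)-\tilde q$ onto $[0,1]^J$ has a fixed point. There $b_j<1$, since demand vanishes at $b_j=1$. Hence $d_j(b)\le\tilde q_j$, with equality when $b_j>0$. Assigning every student her choice gives zero defect. ∎

### A.2 From solutions to scenarios

Call a block *active* if $\lambda_{jb}>0$. Inactive blocks have $z_{jb}=y_{jb}=0$. Call a program *split* if it has at least two active blocks.

**Lemma 1.** *Take a solution of (2)–(6), and let $Q$ be the total capacity of its split programs. There is a scenario with defect at most $\eta+2Q$ whose outcome is within $Q$ of the outcome of the solution.*

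*Proof.* Give each unsplit program the cutoff of its active block. Give each split program cutoff $1$, which makes it infeasible for everyone.

*Preferences.* The network is acyclic, so the unit flow in each cell decomposes into paths. This gives a random path whose arcs are labeled by blocks, and in which arc $a$ appears with label $(j,b)$ with probability $f_{jb}(a)$. Call an arc active if its block is active.

Rank the options on the active arcs in order of first appearance, and put all other options below them. Let $\nu_x$ be the law of this order. In both populations, draw the path independently of the level given the cell.

*Observed population.* Consider a student whose level $\ell$ is served by an active arc of option $j$. By admissibility, $j$ is possible at $\ell$, and no option on an earlier arc is sure at $\ell$. We can therefore choose her scores within their intervals so that $j$ is feasible and every other option on an earlier arc is not. She then chooses $j$. Choose the scores of other students arbitrarily.

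Put $z_j=\sum_bz_{jb}$. By (2) and (4), $z_j(x,\ell)$ is at most the mass of type $(x,\ell)$ that chooses $j$, and also at most $P(x,\ell,j)$. Set $\mu=j$ for a mass $z_j(x,\ell)$ of these students. Assign the remaining students of the type so as to reproduce $P$. The first term of (1) is then at most $1-\sum_j|z_j|$.

*Counterfactual population.* Apply the same construction to levels served by active arcs of unsplit options. An earlier active arc belongs either to a split program, which is infeasible, or to an unsplit program, which is not sure at its chosen cutoff.

By (5), a mass of at least $y_j(x,\ell)=\sum_by_{jb}(x,\ell)$ therefore chooses each unsplit $j$. Enroll exactly this mass and leave everyone else out. Capacities hold by (2) and (5).

Relative to the solution, enrollment falls by at most $Q$ and empty seats rise by at most $Q$. This gives the bound on the defect. Since $\gamma$ is bounded by one, it also gives the bound on the outcome. ∎

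### A.3 Proof of Proposition 1

**If part.** Apply Lemma 1 with $Q=0$.

**Only if part.** Take a scenario with defect at most $\eta$. Replace each cutoff $b_j$ by an element of $C_j$ with the same sign and the same sure and possible levels. Give that block weight one.

Fix a cell $x$ and draw $\succ$ from $\nu_x$. For each level of each market, independently draw an option from the law of the student's choice given the cell, the level and $\succ$. At a level of mass zero, take the best sure option. Each drawn option is possible at its level and weakly preferred to every option that is sure there.

List the distinct drawn options in the order $\succ$. For each in turn, take the arc that serves exactly the levels at which it was drawn. The option is possible at those levels. At every level that the arc leaves, a worse option was drawn, so this option is not sure there. The arc is therefore admissible.

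With nested levels, the option drawn at $\ell$ is sure at $\ell+1$. Drawn options thus improve weakly with the level, and the unserved sets are initial segments.

Let $f_{jb_j}(a)$ be the probability that the path uses $a$ for option $j$. Then (3) holds. By Assumption 1, $w(x,\ell)f_{jb_j}[x,\ell]$ is the mass of type $(x,\ell)$ that chooses $j$, and likewise in the counterfactual. Set
$$z_{jb_j}(x,\ell)=\mathbb P\big(X=x,\ Z=\ell,\ \mu=\mathrm{ch}(\succ;S,c)=j\big),\qquad y_{jb_j}(x,\ell)=\mathbb P(X=x,\ \tilde Z=\ell,\ \tilde\mu=j).$$
Then (4) and (5) hold, the left side of (6) equals the defect, and the outcomes coincide. ∎

## Appendix B. Proofs and additional results for Section 4

### B.1 Two lemmas

**Lemma 2.** *For every solution of (2)–(6), there is a solution with the same outcome, no new active blocks, and at most $R+k$ split programs.*

*Proof.* Multiply all variables of each active block by a factor $t_{jb}\ge0$, and leave inactive blocks unchanged. Constraints (4) and (5) are homogeneous, so they continue to hold.

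Require (2) and (3), and require the left side of (6) and the outcome to keep their values. These are linear equations in $t$, solved by $t\equiv1$. There are $J+1$ equations in (2). The $R$ node equations in (3) sum to zero, so their rank is at most $R-1$. There are $1+k$ further equations.

A basic nonnegative solution thus has at most $J+1+R+k$ positive coordinates. By (2), each of the $J+1$ options accounts for at least one. So at most $R+k$ options account for more than one. ∎

**Lemma 3.** *Let $\Xi(\eta)\subseteq\Theta^\dagger(\eta)$ be sets that increase with $\eta$, with $\Xi(0)\ne\emptyset$. Suppose that, for every $\eta\ge0$, every point of $\Theta^\dagger(\eta)$ is within $\varepsilon$ of a point of $\Xi(\eta+C\varepsilon)$. Then, for $\eta>0$,*
$$d_H\big(\Xi(\eta),\Theta^\dagger(\eta)\big)\le\varepsilon+2C\varepsilon/\eta.$$

*Proof.* All outcomes lie in $[-1,1]^k$, so the claim is trivial if $\eta<C\varepsilon$. Otherwise put $t=C\varepsilon/\eta$, and take $\theta\in\Theta^\dagger(\eta)$ and $\theta_0\in\Xi(0)$. Averaging the corresponding solutions shows that $(1-t)\theta+t\theta_0\in\Theta^\dagger(\eta-C\varepsilon)$. This point is within $2t$ of $\theta$ and within $\varepsilon$ of a point of $\Xi(\eta)$. ∎

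### B.2 Proof of Theorem 1

Part (i) follows from Proposition 1. For part (ii), apply Lemma 2 and then Lemma 1, noting that $Q\le(R+k)\bar q=\rho$. Part (iii) is Lemma 3 with $C=2$. ∎

### B.3 Proof of Theorem 2 in Setting A

In both settings, a scenario with exact scores is also a scenario for the binned data, which gives part (i). Part (iii) follows from part (ii) and Lemma 3. It remains to prove part (ii).

Take $\theta\in\Theta^\dagger(\eta)$. Theorem 1 gives a binned scenario with defect at most $\eta+2\rho$ and outcome within $\rho$ of $\theta$. Since $L=1$, the pair $(X,\succ)$ has the same law in its two populations. Couple them along this pair, so that each student has both $(S,\mu)$ and $(\tilde S,\tilde\mu)$. We call $S$ and $\tilde S$ her *latent* scores.

**Step 1: true scores.** Draw $T'$ from the true law of the test scores given $(X,\mu)$, and put $T''=T'-2\delta\mathbf 1$. By maximal coupling given $(g,\mu)$, there is a vector $T$ such that $(g,\mu,T)$ has the true law and $\mathbb P(T\ne T'')\le\tau(2\delta)$. Write $\sigma_j$ and $\tilde\sigma_j$ for the true priority scores computed from $(g,T)$.

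Each latent score is within $\delta$ of the score computed from $T'$. The shift to $T''$ lowers that score by between $\delta$ and $2\delta$. On the event $T=T''$ we therefore have, for every $j\in\mathcal J$,
$$\sigma_j\le S_j,\qquad \tilde S_j-3\delta\le\tilde\sigma_j\le\tilde S_j.\tag{7}$$

**Step 2: cutoffs.** Put $b'_j=\max(b_j-3\delta,0)$. Call a student *marginal* if $\mu\ne0$ and $b_\mu-3\delta\le\tilde\sigma_\mu<b_\mu$.

Shifting $T$ by $-6\delta\mathbf 1$ lowers every score by at least $3\delta$. It therefore reduces the probability of the event $\{\mu\ne0,\ \tilde\sigma_\mu\ge b_\mu-3\delta\}$ by at least the mass of marginal students. That mass is thus at most $\tau(6\delta)$.

Leave out every student who is marginal or has $T\ne T''$. This removes mass at most $2\tau(6\delta)$. All other students keep $\tilde\mu$.

**Step 3: preferences.** By Assumption 2, $\mu$ is feasible under the true observed scores. By (7), any retained $\tilde\mu\ne\varnothing$ is feasible at cutoffs $b'$. Define new preferences as follows.

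- A student who is left out ranks $\mu$ first. She makes no observed mistake.
- A student who is not left out, and whose $\mu$ was a mistake in the binned scenario, ranks $\tilde\mu$ first. She was already counted in the first term of (1).
- Any other student ranks $\mu$ and $\tilde\mu$ at the top, in their original relative order.

Consider the last case with $\mu\ne\tilde\mu$. If $\tilde\mu\succ\mu$, then $\tilde\mu$ was infeasible under her latent observed scores. By (7), it is infeasible under her true observed scores. If $\mu\succ\tilde\mu$, then $\tilde S_\mu<b_\mu$, so $\tilde\sigma_\mu<b_\mu$. She is not marginal, so $\tilde\sigma_\mu<b_\mu-3\delta$ and $\mu$ is infeasible at $b'$. In either case she chooses $\mu$ in the observed market and $\tilde\mu$ in the counterfactual.

The first term of (1) has not increased. Each of the other two terms has increased by at most $2\tau(6\delta)$, because $b'_j>0$ implies $b_j>0$. The defect is at most $\eta+2\varepsilon$, and the outcome is within $\varepsilon$ of $\theta$. ∎

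### B.4 Proof of Theorem 2 in Setting B

Again only part (ii) needs proof. Write $\kappa=\kappa(m/L)$. Take a solution with outcome $\theta$, and decompose its flow into labeled paths. Spread each $z_{jb}(x,\ell)$ and $y_{jb}(x,\ell)$ over the arcs that serve that level, in proportion to their flow.

Call an arc *long* if it serves at least $m$ observed levels, and *short* otherwise. Two facts hold for every solution.

**(F1)** A path has at most $L/m$ long arcs. Discarding one level per long arc, in either market, therefore loses mass at most $(L/m)(D/L)=D/m$.

**(F2)** Short arcs explain mass at most $\kappa$.

To prove (F2), let a short arc of option $j$ serve the observed levels $U'+1,\dots,U$. Either $U'=0$, or $j$ is not sure at $U'$ and so $(U'-1)/L<c_j$. In both cases $U/L<c_j+m/L$. Every student at a served level thus has $S<c_j+m/L$. The bound $\sum_bz_{jb}(x,\ell)\le P(x,\ell,j)$ now gives (F2).

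**Step 1: moving counterfactual cutoffs to bin edges.** Consider a block $(j,b)$ with $b$ inside a bin. Call that bin its *boundary level*, and let $b^-<b<b^+$ be its edges. Relabel each occurrence of an arc of this block as follows.

- A short arc receives $b^-$ if it serves the counterfactual boundary level, and $b^+$ otherwise. Let $Y^-$ and $Y^+$ be the enrollment carried by these two classes of arcs.
- A long arc receives $b^-$ with probability $t=Y^-/(Y^-+Y^+)$, and $b^+$ otherwise. Take $t=1/2$ if $Y^-+Y^+=0$.

Transfer weight $t\lambda_{jb}$ to $(j,b^-)$ and weight $(1-t)\lambda_{jb}$ to $(j,b^+)$. Blocks whose cutoff is already a bin edge keep their labels and weights.

Now rebuild each path, keeping its observed components. An arc with new cutoff $b'$ moves the counterfactual component from $V$ to $\min(V,Lb')$. Append an arc of option $0$ if the sink has not been reached, and delete arcs that no longer move. The resulting arcs are admissible.

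Consider a counterfactual level that is not the boundary level of any long arc on the path. We claim that the same arc serves it as before.

- Its original server was either sure there, or was a short arc serving its own boundary level and so received $b^-$. In both cases the server is now sure there.
- Each earlier arc was either not possible there, or was a short arc leaving its own boundary level and so received $b^+$. In both cases it is now not possible there.

Keep the enrollment at these levels, and keep the explained mass on long arcs only. Credit both to the new labels. The first inequalities in (4) and (5) still hold.

The block $(j,b^-)$ receives from $(j,b)$ explained mass at most $t\,z_{jb}(x,\ell)\le t\lambda_{jb}P(x,\ell,j)$. It receives enrollment at most
$$Y^-+t\big(|y_{jb}|-Y^--Y^+\big)=t\,|y_{jb}|\le t\lambda_{jb}\tilde q_j.$$
The same bounds hold for $(j,b^+)$ with $1-t$ in place of $t$. Summing contributions to each block proves the second inequalities in (4) and (5).

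We have a new solution whose cutoffs are all bin edges. By (F1) and (F2), the left side of (6) has risen by at most $\kappa+2D/m$. The outcome has moved by at most $D/m$.

**Step 2: the counterfactual population.** Apply Lemma 2, and construct $(\nu_x)$ and the cutoffs as in Lemma 1. Draw $\tilde S$ from its true law, independently of the path given the cell.

All cutoffs are bin edges, so at every level a program is either sure or not possible. The enrollment constructed in Lemma 1 is therefore achieved with the true scores. This step adds at most $2\rho$ to the defect and moves the outcome by at most $\rho$.

**Step 3: the observed population.** Let $z$ be the explained mass in the solution from Step 2. Suppose an active arc of option $j$ serves the observed levels $\ell-1$, $\ell$ and $\ell+1$.

Since $j$ is possible at $\ell-1$, it is sure at $\ell$. No earlier option is sure at $\ell+1$, so none is possible at $\ell$. This path therefore chooses $j$ at every true score in bin $\ell$.

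Discard the explained mass on short arcs and at the two end levels of long arcs. By (F1) and (F2), the loss is at most $\kappa+2D/m$. Let $h_j(x,\ell)$ be the probability under $\nu_x$ that $j$ is chosen throughout bin $\ell$, and put $\bar p_j(x,\ell)=P(x,\ell,j)/w(x,\ell)$. We obtain
$$\mathbb E\sum_j\min\{h_j(X,Z),\ \bar p_j(X,Z)\}\ \ge\ \sum_{j,b}|z_{jb}|-\kappa-2D/m.\tag{8}$$

Let $p(x,s)$ be the true law of $\mu$ given $X=x$ and $S=s$. We claim that
$$\mathbb E\,\mathrm{TV}\big(p(X,S),\ \bar p(X,Z)\big)\le\kappa+2D/m.\tag{9}$$

Use the population given by Assumption 2, and let $S'$ be an independent redraw of the score within the same cell and bin. The left side of (9) is at most the probability that the choices at $S$ and $S'$ differ.

For a fixed order, the scores at which $j$ is chosen form an interval with left endpoint $c_j$, if there are any. Students in intervals shorter than $m/L$ have mass at most $\kappa$. There are at most $L/m$ other intervals, and their end bins have mass at most $2D/m$. Every remaining student makes the same choice throughout her bin. This proves (9).

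Finally, draw $S$ from its true law, independently of the path given the cell. Given $(X,S)$, couple $\mu\sim p(X,S)$ maximally with the student's choice. By (8) and (9), the share of mistakes is at most $1-\sum_{j,b}|z_{jb}|+2\kappa+4D/m$.

Adding the three steps, the defect is at most $\eta+3\kappa+6D/m+2\rho\le\eta+3\varepsilon$. The outcome is within $D/m+\rho\le\varepsilon$ of $\theta$. ∎

## Appendix C. Proofs of results in Sections 5 and 6

### C.1 Proof of Theorem 3

**Part (i).** For each policy, the LP is feasible by Appendix A.1 and has a bounded objective. Dualize (3) with multipliers $\pi$ and (6) with multiplier $\beta\ge0$. The remaining constraints separate by program, so LP duality gives
$$\underline\theta^\dagger(r)=\max_{\pi,\ \beta\ge0}\Big\{\sum_x\big[\pi(\mathrm{source}_x)-\pi(\mathrm{sink}_x)\big]+\beta(2-\eta)+\sum_j\phi_j(\pi,\beta;r_j)\Big\}.$$
Maximize over $r$ and exchange the two maxima. If $r^*$ maximizes each $\phi_j$ at the optimal prices, the display shows that $\underline\theta^\dagger(r^*)$ is at least the overall maximum.

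**Part (ii).** For fixed $G$ and $L$, the polyhedron that defines $\phi_j(\cdot;r_j)$ has a bounded number of variables and constraints. Its vertices and extreme rays are bounded in number and can be computed in polynomial time.

The cost of each vertex or ray is an affine function of $(\pi,\beta)$. The value $\phi_j$ is $-\infty$ if some ray has negative cost, and is the least vertex cost otherwise.

Form the arrangement in $\mathbb R^{R+1}$ of the following hyperplanes: $\beta=0$; those on which a ray has zero cost; and those on which two vertices of the same program, under any of its rules, have equal cost. On each face of the arrangement, the set of maximizing rules of every program is constant.

There are polynomially many hyperplanes. In fixed dimension, the faces of their arrangement can be listed, with a point in each, in polynomial time (Edelsbrunner, O'Rourke and Seidel, 1986). Take one maximizing policy for each face with $\beta\ge0$, and evaluate it by the LP. By part (i), the best of these policies is optimal.

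**Part (iii).** Let $e=\rho+4\rho/\eta$. By Theorem 1, for every policy $r$,
$$\underline\theta(r^*)\ge\underline\theta^\dagger(r^*)\ge\underline\theta^\dagger(r)\ge\underline\theta(r)-e.$$
For exact scores, use Theorem 2 in the same way. ∎

### C.2 Proof of Theorem 4

We use the following result of Berman and Karpinski (1999). There are constants $s<s'$ such that, for graphs of maximum degree three with edge set $E$, it is NP-hard to distinguish a maximum cut of at least $s'|E|$ edges from one of at most $s|E|$ edges.

**The market.** Take such a graph with no isolated vertices, and let $d_v$ be the degree of $v$. Create a program $v$ with $3d_v$ seats for each vertex, and three programs $a_1,a_2,a_3$ with one seat each. Lists may contain three programs. There are five groups.

| Group | Students and their lists |
|---|---|
| Top | three students, listing $(a_1)$, $(a_2)$ and $(a_3)$ |
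| W | for each vertex $v$, $d_v$ students listing $(v)$ |
| M | for each edge $uv$, two students, listing $(u,v)$ and $(v,u)$ |
| Filler | for each vertex $v$, $d_v$ students listing $(v)$ |
| Free | $\sum_v3d_v$ students listing $(a_1,a_2,a_3)$ |

Thus $N=12|E|+3\le15|E|$. Observed scores decrease in the order of the table.

Under DA, every student outside the Free group receives her first choice, and all programs fill. Free students have no feasible program. Their lists have full length, so (a)–(c) allow them to rank the vertex programs anywhere. For every other student, (a) and (b) determine the acceptable programs and their order.

The policy moves the Free group to just below the Top group. Let $N\theta$ be the number of enrolled M students minus the number of enrolled W students. Each of these groups has $2|E|$ members.

For a vertex set $A$, let $e(A)$ be the number of edges inside $A$. The cut defined by $A$ has size $\mathrm{cut}(A)=\sum_{v\in A}d_v-2e(A)$.

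**Lower bound.** Fix $A$. For each $v\in A$, let $3d_v$ Free students rank $v$ first. Let the other Free students find only $a_1,a_2,a_3$ acceptable. These preferences are admissible.

In the stable matching, Free students fill the programs in $A$. A program $v\notin A$ has room for the $d_v$ W students and the $2d_v$ M students who list it. So exactly $\sum_{v\in A}d_v$ W students and $2e(A)$ M students are unassigned, and $N\theta=\mathrm{cut}(A)$.

**Upper bound.** Take any scenario with defect at most $\eta$. Let $A$ be the set of vertex programs that are infeasible for some W student. These programs are infeasible for every M student.

Apart from a total of at most $\eta N$ students, everyone has an admissible order and receives her choice. Among such students, each W student listing $v\notin A$ enrolls, and each M student whose edge lies inside $A$ does not. Hence $N\theta\le\mathrm{cut}(A)+\eta N$. Neither bound uses indivisibility.

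We conclude that
$$\frac{\text{maximum cut}}N\le\overline\theta(\eta)\le\frac{\text{maximum cut}}N+\eta.$$
The two cases of the cut problem are therefore separated by at least $(s'-s)/15-\eta$. With $\alpha=(s'-s)/50$ and $\eta\le\alpha$, this exceeds $2\alpha$. An estimate of $\overline\theta(\eta)$ with error at most $\alpha$ would distinguish them. ∎
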